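\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ins}{\mathrm{in}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Long-time asymptotics for the focusing IDNLS]
{Long-time asymptotics for the focusing integrable discrete nonlinear
Schr\"odinger equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yamane's theorem on solitons and radiation for the
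focusing integrable discrete nonlinear Schr\"odinger equation. It starts from
the fact that the eigenfunctions are bounded on the unit circle uniformly in
space and time. Given this bound, the asymptotic formulas follow from the
Cauchy--Pompeiu formula. The proof inverts no integral operator and uses no
special function. It yields the original error terms for initial values with
one finite moment.
\end{abstract}

\section{Introduction}

We consider the focusing integrable discrete nonlinear Schr\"odinger equation
of Ablowitz and Ladik \cite{AL},
\begin{equation}\label{eq:IDNLS}
i\frac{d}{dt}R_n+(R_{n+1}-2R_n+R_{n-1})+|R_n|^2(R_{n+1}+R_{n-1})=0,
\qquad n\in\mathbb Z .
\end{equation}
Let $z=e^{\alpha+i\beta}$ with $\alpha>0$, and let $C\ne0$. The bright soliton
with these parameters is
\[
\BS(n,t;z,C)=\frac{C}{|C|}e^{-i[2\beta(n+1)-2wt]}\sinh(2\alpha)\,
\mathrm{sech}\Bigl[2\alpha(n+1)-2vt-\log\frac{|C|}{\sinh2\alpha}\Bigr],
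\]
where $v=-\sinh2\alpha\sin2\beta$ and $w=\cosh2\alpha\cos2\beta-1$. Its
velocity is $\tw(z)=v/\alpha$. Since $(z-z^{-1})^2=2w-2iv$, we can also write
\begin{equation}\label{eq:BS}
\BS(n,t;z,C)=\frac{2X}{1+|X|^2/\sinh^2 2\alpha},\qquad
X=Cz^{-2n-2}e^{it(z-z^{-1})^2}.
\end{equation}

Yamane \cite{Y} showed that a generic rapidly decreasing solution splits into
solitons and radiation. His main theorem concerns the region $|n|<2t$. Near the
ray of a soliton, the solution equals a phase-shifted soliton up to
$O(t^{-1/2})$. Away from these rays, it equals a sum of two oscillations of size
$t^{-1/2}$ up to $O(t^{-1}\log t)$. We prove both statements in
Theorem~\ref{thm:main}, assuming only $\sum(1+|n|)|R_n(0)|<\infty$.

The proof rests on the classical fact that, for $|z|=1$, the transfer matrix of
the focusing problem is a multiple of a unitary matrix. The solution of the
Riemann--Hilbert problem is therefore bounded a priori, and we use this in three
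ways. First, the distant solitons can be discarded by reading off their pole
conditions. Second, once the lenses have been opened with a smooth cutoff, each
error is bounded by the $L^1$ norm of an explicit function. Third, the local
model at a stationary point does not have to be constructed: it is a weak limit
of rescalings of the true solution.

Let us compare this with earlier work. The proof in \cite{Y} follows the method
of Deift and Zhou \cite{DZ} and relies on the analysis of the defocusing
equation in \cite{Y1}. It uses a decomposition of the reflection coefficient,
resolvents of singular integral operators, a modified Cauchy kernel and
parabolic cylinder functions. The $\db$ method of McLaughlin and Miller
\cite{MM}, developed for long-time problems in \cite{DMM,BJM}, replaces the
decomposition by a non-analytic extension. One then solves a Riemann--Hilbert
problem with parabolic cylinder models, and after it a $\db$ integral equation.
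Chen, Fan and Wang \cite{CFW} applied that method to the present equation. They
allow weighted $\ell^2$ data and multiple eigenvalues, and their error in
$|n|<2t$ is $O(t^{-3/4})$.

We borrow the triangular factorizations and the function $\delta$ from
\cite{DZ}, the non-analytic extension from \cite{MM,DMM}, and the conjugation
by a Blaschke product from \cite{DKKZ,Y}. The idea that an a priori bound can
replace local parametrices is due to Piorkowski \cite{P}. He applied it to
orthogonal polynomials, where the local problems affect only the error. In our
problem they produce the leading term of the radiation, and the weak limit is
what allows us to capture it.

Sections \ref{sec:IST} and \ref{sec:red} hold for all $n$ and $t$.
Theorem~\ref{thm:main} is stated in Section~\ref{sec:region} and proved in
Sections \ref{sec:dbar}--\ref{sec:rad}. Section~\ref{sec:other}, which is not
needed for that proof, applies the same argument to the other regions studied
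in \cite{Y}.

\section{Inverse scattering transform}\label{sec:IST}

We recall the direct scattering theory of \cite[Chap.~3]{APT}. Let
$\ell^{1,p}$ be the space of sequences with $\sum(1+|n|)^p|R_n|<\infty$, and
assume $R(0)\in\ell^{1,1}$. Put $c_n=\prod_{l\ge n}(1+|R_l|^2)$. The quantity
$c_{-\infty}$ is conserved and bounds $|R_n|^2$. By Gronwall's inequality, the
solution exists in $\ell^{1,1}$ for all $t$.

The scattering problem
\begin{equation}\label{eq:AL}
X_{n+1}=\begin{bmatrix}z&-\bar R_n\\R_n&z^{-1}\end{bmatrix}X_n
\end{equation}
has solutions $\phi_n,\phi_n^*,\psi_n,\psi_n^*$ normalized by
\[
[\phi_n,\phi_n^*]z^{-n\sigma_3}\to I\quad(n\to-\infty),\qquad
[\psi_n^*,\psi_n]z^{-n\sigma_3}\to I\quad(n\to\infty),
\]
where $\sigma_3=\diag(1,-1)$. On $|z|=1$ we write $\phi_n=a\psi_n^*+b\psi_n$.
The function $a$ is even and independent of $t$, and it extends holomorphically
to $|z|>1$ with $a(\infty)=1$. Put $a^*(z)=\overline{a(1/\bar z)}$.

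\medskip
\noindent\textbf{Assumptions (A).} As in \cite{Y}, we assume throughout that
\begin{itemize}
\item $a$ has no zero on $|z|=1$;
\item its zeros $\pm z_1,\dots,\pm z_J$ in $|z|>1$ are simple;
\item $\tw(z_1)<\dots<\tw(z_J)$.
\end{itemize}
\medskip

We write $z_l=e^{\alpha_l+i\beta_l}$. The reflection coefficient $r=b/a$ and
the norming constants $C_l\neq0$, defined by
$\phi_n(z_l)=C_la'(z_l)\psi_n(z_l)$, are always taken at $t=0$. The function
$r$ is odd. It is of class $C^p$ if $R(0)\in\ell^{1,p}$, because $(a,b)^T$ is
the first column of the ordered product of the matrices
$\left[\begin{smallmatrix}1&-z^{-2n-1}\bar R_n\\z^{2n+1}R_n&1\end{smallmatrix}\right]$,
and this product can be differentiated $p$ times. Set
\[
m(z)=\diag(1,c_n)\times
\begin{cases}
[\,z^{-n}\phi_n/a,\ z^n\psi_n\,],&|z|>1,\\
[\,z^{-n}\psi_n^*,\ z^n\phi_n^*/a^*\,],&|z|<1,
\end{cases}
\qquad E(\lambda)=\lambda^{-n}e^{it(\lambda+\lambda^{-1}-2)} .
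\]
We use the following facts from \cite[\S3.2]{APT}. The matrix $m$ is
meromorphic off the unit circle and continuous up to it from each side. Its
diagonal entries are even and its other entries are odd. We have $m(\infty)=I$,
$R_n(t)=-m_{21}'(0)$, and
\[
m_\out=m_\ins\begin{bmatrix}1+|r|^2&\bar rE(z^2)^{-1}\\rE(z^2)&1\end{bmatrix}
\quad\text{on }|z|=1 .
\]
The only poles are simple poles of the first column $m^{(1)}$ at $\pm z_l$ and
of the second column $m^{(2)}$ at $\pm1/\bar z_l$. They satisfy
\[
\Res_{z_l}m^{(1)}=C_lE(z_l^2)\,m^{(2)}(z_l),\qquad
\Res_{1/\bar z_l}m^{(2)}=\bar z_l^{-2}\,\overline{C_lE(z_l^2)}\,m^{(1)}(1/\bar z_l).
\]

\section{Reduction}\label{sec:red}

We pass to the variable $\lambda=z^2$. Put
\[
\lambda_l=z_l^2,\quad\lambda_l^*=1/\bar\lambda_l,\quad
\rho(\lambda)=r(z)/z,\quad h=1+|\rho|^2,\quad\gamma_l=2C_lE(\lambda_l),
\]
and let $\mathcal P$ be the set of all $\lambda_l$ and $\lambda_l^*$. By parity,
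$\widetilde M=\diag(1,z^{-1})\,m\diag(1,z)$ is a function of $\lambda$, regular
at $0$ and $\infty$. The matrix $\widetilde M(\infty)$ is upper triangular with
unit diagonal, so $M=\widetilde M(\infty)^{-1}\widetilde M$ has the same second
row as $\widetilde M$. Hence $M(\infty)=I$, $R_n(t)=-M_{21}(0)$, and
\begin{gather}
M_\out=M_\ins V\quad\text{on }|\lambda|=1,\qquad
V=\begin{bmatrix}h&\bar\rho E^{-1}\\\rho E&1\end{bmatrix},\label{eq:jump}\\
\Res_{\lambda_l}M^{(1)}=\gamma_lM^{(2)}(\lambda_l),\qquad
\Res_{\lambda_l^*}M^{(2)}=\bar\lambda_l^{-2}\bar\gamma_lM^{(1)}(\lambda_l^*),
\label{eq:res}\\
|\gamma_l|=2|C_l|\exp\bigl(2\alpha_l[t\,\tw(z_l)-n]\bigr).\label{eq:gamma}
\end{gather}

\begin{lem}\label{lem:bound}
We have $|M(\lambda)|\lesssim1+\sum_{p\in\mathcal P}|\lambda-p|^{-1}$, with a
constant independent of $\lambda$, $n$ and $t$.
\end{lem}

\begin{proof}
For $|z|=1$, the matrix in \eqref{eq:AL} is $(1+|R_n|^2)^{1/2}$ times a unitary
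matrix. Therefore
\[
|\phi_n|^2=|\phi_n^*|^2=c_{-\infty}/c_n,\qquad|\psi_n|^2=|\psi_n^*|^2=1/c_n .
\]
Moreover $1\le c_n\le c_{-\infty}$, and $|a|=|a^*|$ is bounded below on the
circle. So both boundary values of $\widetilde M$ are uniformly bounded.
Multiply $\widetilde M$ by
$\prod_l(\lambda-\lambda_l)/(1-\bar\lambda_l\lambda)$ outside the circle and by
the reciprocal of this product inside. The maximum principle then gives the
estimate for $\widetilde M$, including at $\infty$. The estimate for $M$
follows.
\end{proof}

We write $\db=\partial/\partial\bar\lambda$, in the sense of distributions, and
$\|\cdot\|$ for the $L^1$ norm with respect to area in the $\lambda$-plane. We
use three standard facts about bounded functions $F$ whose $\db$ derivatives
are locally integrable. They obey the Leibniz rule, as one sees by mollifying.
An equation $\db F=g$ with $g\in L^1_{\mathrm{loc}}$ extends across an isolated
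point, and across a smooth arc along which $F$ is continuous. Finally, if
$\db F$ is supported in a compact set $\Lambda$, the Cauchy--Pompeiu formula
gives, for $\lambda\notin\Lambda$,
\begin{equation}\label{eq:CP}
|F(\lambda)-F(\infty)|
=\Bigl|\frac1\pi\int\frac{\db F(\tau)}{\lambda-\tau}\,dA(\tau)\Bigr|
\le\frac{\|\db F\|}{\pi\dist(\lambda,\Lambda)} .
\end{equation}

\section{The region $|n|<2t$}\label{sec:region}

Fix $0<V_0<2$. Fix also $d>0$ such that the intervals
$[\tw(z_l)-d,\tw(z_l)+d]$ are disjoint. Until the end of Section~\ref{sec:rad}
we assume
\[
t\ge2,\qquad \xi=n/t,\qquad|\xi|\le2-V_0 .
\]
The constants in $O$ and $\lesssim$, and the constants $c>0$, depend only on
$R(0)$, $V_0$ and $d$.

We have $E=e^{it\Theta}$ with $\Theta=\lambda+\lambda^{-1}-2+i\xi\log\lambda$.
For $\lambda=e^{i\theta}$ the phase $\Theta$ is real and
$d\Theta/d\theta=-2\sin\theta-\xi$. Write $\xi=2\cos\eta$ with $0<\eta<\pi$.
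The derivative has simple zeros at
\[
\tau_j=e^{i\theta_j},\qquad\theta_1=-\tfrac\pi2-\eta,\quad\theta_2=-\tfrac\pi2+\eta .
\]
It is positive on the arc $\Gamma=\{\theta_1<\theta<\theta_2\}$, which we orient
counterclockwise, and negative on the opposite arc. Let
$\mathcal F=\{l:\tw(z_l)>\xi+d\}$ and
\[
\delta(z)=\exp\Bigl(\frac{-1}{2\pi i}\int_\Gamma\frac{\log h(\tau)}{\tau-z^2}\,d\tau\Bigr),
\qquad
T(z)=\prod_{l\in\mathcal F}\frac{z_l^2(z^2-\bar z_l^{-2})}{z^2-z_l^2}.
\]
These are the functions $\delta$ and $T$ of \cite{Y}. The two arcs used there
form the preimage of $\Gamma$ under $z\mapsto z^2$.

\begin{thm}\label{thm:main}
Let $R(0)\in\ell^{1,1}$ satisfy Assumptions \textup{(A)}. The following
formulas hold as $t\to\infty$, uniformly in $|n|\le(2-V_0)t$.

\noindent\textbf{(soliton case)} If $|\tw(z_s)-n/t|\le d$, then
$\mathcal F=\{l:l>s\}$ and
\begin{gather*}
R_n(t)=\BS\bigl(n,t;z_s,\delta(0)\delta(z_s)^{-2}\varpi_sT(z_s)^{-2}C_s\bigr)
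+O(t^{-1/2}),\\
\varpi_s=\prod_{l>s}z_l^2\bar z_l^{-2}.
\end{gather*}

\noindent\textbf{(solitonless case)} If $|\tw(z_l)-n/t|>d$ for every $l$, then
\[
R_n(t)=\sum_{j=1}^2K_jt^{-1/2}e^{-i(p_jt+q_j\log t)}+O(t^{-1}\log t).
\]
Here $K_1,K_2$ are bounded functions of $\xi=n/t$ alone, and
\[
p_j=2-2\cos\theta_j+\xi\theta_j,\qquad q_j=\frac{(-1)^{j-1}}{2\pi}\log h(\tau_j).
\]
\end{thm}

\begin{proof}
The two cases are Propositions \ref{prop:sol} and \ref{prop:rad}.
\end{proof}

We combine $\delta$ and $T$ into $\Delta(\lambda)=\delta(z)T(z)/T(\infty)$. By
Plemelj's formula, $\Delta_\out=h\Delta_\ins$ on $\Gamma$, and $\Delta$ has no
jump on the opposite arc. For $\tau=e^{i\theta}$ we have
$d\tau/(\tau-\lambda)=i\tau\,d\theta/(\tau-\lambda)$ and
\[
2\re\frac\tau{\tau-\lambda}=1+\frac{1-|\lambda|^2}{|\tau-\lambda|^2},\qquad
\frac\tau{\tau-\lambda}+\overline{\Bigl(\frac\tau{\tau-1/\bar\lambda}\Bigr)}=1 .
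\]
The first identity, which contains the Poisson kernel, shows that
$|\delta|^{\pm1}\lesssim1$. The second, together with a direct check on each
factor of $T$, gives
\begin{equation}\label{eq:sym}
\Delta(\infty)=1,\qquad\Delta(0)>0,\qquad
\Delta(1/\bar\lambda)=\Delta(0)\big/\,\overline{\Delta(\lambda)} .
\end{equation}

\section{A $\db$ problem}\label{sec:dbar}

The M\"obius map
\[
k=-e^{i\eta}\,\frac{\lambda-\tau_1}{\lambda-\tau_2}
\]
sends the unit disk to the upper half-plane and $\Gamma$ to the positive
half-axis. It sends $\lambda=0$ to $-e^{-i\eta}$ and $\lambda=\infty$ to
$-e^{i\eta}$. Put $k_1=k$ and $k_2=1/k$, so that $k_j$ vanishes at $\tau_j$. The
sets $H_j=\{|k_j|\le1\}$ cover the sphere.

Let $\Lambda$ be the closure of $\{\lambda:|\im k|\le\epsilon|\re k|\}$. For a
small fixed $\epsilon\in(0,\frac12)$, this set is bounded and stays away from
$0$ and $\mathcal P$, uniformly in $\xi$. On $\Lambda\cap H_j$ we have
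$|dk_j/d\lambda|\asymp1$, so we may estimate integrals there in the coordinate
$k_j$.

In this section and the next, \emph{the upper sign in $\pm$ refers to the first
and third quadrants of the $k$-plane, and the lower sign to the other two}.
Write $k_j=x+iy$. As a function of $k_j$, the phase $\Theta$ is holomorphic near
$[-1,1]$ and real on it, with $(-1)^{j-1}\Theta'(x)/x\ge c$. We have
$\im\Theta=y\Theta'(x)+O(y^2)$, and the map $k\mapsto1/k$ reverses the sign of
$xy$. After decreasing $\epsilon$ we therefore get
\begin{equation}\label{eq:decay}
|E^{\pm1}|\le e^{-ct|xy|}\quad\text{on }\Lambda\cap H_j .
\end{equation}

Let $\chi(k)=\chi(1/k)$ be a smooth function of $\arg k$ which is supported in
$\Lambda$ and equals $1$ near both real directions. Extend $\rho$ and $h$ off
the circle as functions of $\lambda/|\lambda|$. They are Lipschitz on
$\Lambda$. In the first, second, third and fourth quadrant respectively, let
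\[
f=\rho/h,\qquad\bar\rho,\qquad-\rho,\qquad-\bar\rho/h .
\]
With $e_+=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$ and
$e_-=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$, we define
\begin{equation}\label{eq:NW}
\begin{gathered}
G=\chi fE^{\pm1}e_\pm,\qquad N=M(I+G)\Delta^{-\sigma_3},\\
W=\db(\chi f)\,(\Delta^{-2}E)^{\pm1}e_\pm .
\end{gathered}
\end{equation}
The derivative in $W$ is taken inside each quadrant. The function $W$ is
supported in $\Lambda$. It is integrable, since $|\db\chi|\lesssim|k_j|^{-1}$ on
$\Lambda\cap H_j$.

\begin{prop}\label{prop:N}
We have $R_n(t)=-\Delta(0)N_{21}(0)$ and
\begin{equation}\label{eq:N0}
N=N_0+\sum_{p\in\mathcal P}\frac{A_p}{\lambda-p},\qquad
|N_0|+|A_p|\lesssim1,\qquad\db N_0=NW\ \text{ in }\mathbb C,
\end{equation}
where the matrices $A_p$ do not depend on $\lambda$. Outside $\Lambda$,
\begin{equation}\label{eq:off}
|N_0(\lambda)-I|\lesssim\|W\|/\dist(\lambda,\Lambda).
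\end{equation}
If $|\tw(z_l)-\xi|>d$, then $A_p=O(e^{-ct})$ for $p=\lambda_l,\lambda_l^*$.
\end{prop}

\begin{proof}
The formula for $R_n$ holds because $G(0)=0$. Multiplying out, we find
\[
V=\begin{cases}
(I+G_\ins)\,h^{\sigma_3}(I+G_\out)^{-1}&\text{on }\Gamma,\\
(I+G_\ins)(I+G_\out)^{-1}&\text{on the opposite arc}.
\end{cases}
\]
So $N$ is continuous across the circle, except at $\tau_1$ and $\tau_2$. Off
the circle and $\mathcal P$ we have $\db N=NW$, because $e_\pm^2=0$. By
Lemma~\ref{lem:bound} and \eqref{eq:decay}, $N$ is uniformly bounded outside
small fixed disks about the points of $\mathcal P$. Hence the equation extends
across the whole circle.

In the disks $N=M\Delta^{-\sigma_3}$. If $l\notin\mathcal F$, then $N$ has
simple poles at $\lambda_l,\lambda_l^*$ in the same columns as $M$. If
$l\in\mathcal F$, then $\Delta$ has a simple pole at $\lambda_l$ and a simple
zero at $\lambda_l^*$. These cancel the poles of $M$ and create simple poles in
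the other columns, with residues
\begin{equation}\label{eq:flip}
M^{(2)}(\lambda_l)\Res_{\lambda_l}\Delta,\qquad
M^{(1)}(\lambda_l^*)/\Delta'(\lambda_l^*).
\end{equation}
Cauchy's formula bounds the residues $A_p$ of $N$, and the maximum principle
bounds $N_0$ in the disks. This proves \eqref{eq:N0}. Since $N_0(\infty)=I$ and
$N$ is bounded on $\Lambda$, \eqref{eq:CP} gives \eqref{eq:off}.

By Lemma~\ref{lem:bound}, all the residues and values of $M$ in \eqref{eq:res}
are $O(1)$. If $\tw(z_l)<\xi-d$, then $\gamma_l=O(e^{-ct})$ by
\eqref{eq:gamma}, so the residues are $O(e^{-ct})$. If $\tw(z_l)>\xi+d$, then
$1/\gamma_l=O(e^{-ct})$, so the values are $O(e^{-ct})$, and these are the
values that occur in \eqref{eq:flip}.
\end{proof}

\section{Estimates}\label{sec:est}

Near each stationary point, $W$ is close to a rescaled copy of a function that
does not depend on $t$. Put
\[
D_j=\diag\bigl(1,e^{-i(p_jt+q_j\log t)}\bigr).
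\]

\begin{lem}\label{lem:W}
We can write $W=W_1+W_2+W_*$, with all terms supported in $\Lambda$, so that
$\|W_*\|\lesssim t^{-1}\log t$ and
\[
W_j=\sqrt t\;\overline{k_j'(\lambda)}\;D_j\,\omega_j(\sqrt t\,k_j)\,D_j^{-1}.
\]
Here $\omega_j(\zeta)$ is an off-diagonal matrix that depends only on $\zeta$
and $\xi$, and $|\omega_j(\zeta)|\lesssim|\zeta|^{-1}e^{-c|\zeta|^2}$. In
particular $W_j=O(e^{-ct})$ outside $H_j$, and $\|W_j\|$ and $\|W\|$ are
$O(t^{-1/2})$.
\end{lem}

\begin{proof}
We have $\db(\chi f)=\chi\,\db f+f\,\db\chi$. By \eqref{eq:decay}, the first
term contributes to $\|W\|$ at most a constant times
\[
\int_0^1\!\!\int_0^1e^{-ctxy}\,dx\,dy\lesssim t^{-1}\log t .
\]
For the second term we work in $H_j$, on the support of $\db\chi$, where
$|y|\asymp|x|\asymp|k_j|$. In each quadrant
\begin{equation}\label{eq:freeze}
\begin{gathered}
f=f(\tau_j)+O(|k_j|),\qquad\Theta=-p_j+\mu_jk_j^2+O(|k_j|^3),\\
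\Delta=\Delta_j\,(-k_j)^{-iq_j}\bigl(1+O(|k_j|\log(2/|k_j|))\bigr).
\end{gathered}
\end{equation}
Here $\mu_j$ and $\Delta_j$ depend only on $\xi$, with $(-1)^{j-1}\mu_j\ge c$
and $|\Delta_j|\asymp1$. The power is the principal one.

Only the last formula needs a proof. Let $g(u)$ be the value of $\log h$ at the
point $k_j=u>0$. Then
\[
\log\delta=\frac{(-1)^j}{2\pi i}\int_0^\infty g(u)
\Bigl(\frac1{u-k_j}-\frac1{u-k_j(\infty)}\Bigr)du .
\]
Up to a bounded holomorphic function on $|k_j|<3/2$, the integral equals
\[
\int_0^2\frac{g(u)\,du}{u-k_j}
=g(0)\log\frac{2-k_j}{-k_j}+\int_0^2\frac{g(u)-g(0)}u\,du
+k_j\int_0^2\frac{g(u)-g(0)}{u(u-k_j)}\,du .
\]
The last term is $O(|k_j|\log(2/|k_j|))$, because $g$ is Lipschitz and
$|u-k_j|\gtrsim u+|k_j|$. Since $T$ is holomorphic and nonzero near $\Lambda$,
\eqref{eq:freeze} follows.

Now drop the error terms in \eqref{eq:freeze}. As $\chi$ is homogeneous of
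degree $0$, the matrix $f\,\db\chi\,(\Delta^{-2}E)^{\pm1}e_\pm$ becomes $W_j$
with
\[
\omega_j(\zeta)=f(\tau_j)\,\frac{\partial\chi}{\partial\bar\zeta}(\zeta)\,
\bigl(\Delta_j^{-2}(-\zeta)^{2iq_j}e^{i\mu_j\zeta^2}\bigr)^{\pm1}e_\pm .
\]
The value $f(\tau_j)$ and the sign are those of the quadrant that contains the
point $k_j=\zeta$. Both $|E^{\pm1}|$ and $|e^{\pm it\mu_jk_j^2}|$ are at most
$e^{-ct|k_j|^2}$ on the set considered. Using
$|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$, we see that the error made in $H_j$ is at
most a constant times
\[
\bigl(\log(2/|k_j|)+t|k_j|^2\bigr)e^{-ct|k_j|^2}.
\]
Its integral is $O(t^{-1}\log t)$. The bound on $\omega_j$ is clear from its
formula. It gives $W_j=O(e^{-ct})$ outside $H_j$, since
$|k_j'|\lesssim|k_j|^2$ on $\Lambda\setminus H_j$. It also gives
$\|W_j\|\lesssim t^{-1/2}$.
\end{proof}

The soliton case is now a linear system with two unknowns.

\begin{prop}\label{prop:sol}
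If $|\tw(z_s)-\xi|\le d$, then
\[
R_n(t)=\BS\bigl(n,t;z_s,\Delta(0)\Delta(\lambda_s)^{-2}C_s\bigr)+O(\varepsilon),
\qquad\varepsilon=\|W\|+e^{-ct}\lesssim t^{-1/2}.
\]
Moreover
$\Delta(0)\Delta(\lambda_s)^{-2}=\delta(0)\delta(z_s)^{-2}\varpi_sT(z_s)^{-2}$.
\end{prop}

\begin{proof}
Let $A=\Res_{\lambda_s}N_{21}$, $A^*=\Res_{\lambda_s^*}N_{22}$ and
$L=\lambda_s-\lambda_s^*$. The residues at all the other poles are
exponentially small, and $s\notin\mathcal F$. So Proposition~\ref{prop:N} gives
\begin{gather*}
N_{22}(\lambda_s)=1+A^*/L+O(\varepsilon),\qquad
N_{21}(\lambda_s^*)=-A/L+O(\varepsilon),\\
R_n(t)=\Delta(0)A/\lambda_s+O(\varepsilon).
\end{gather*}
Put $\gamma=\gamma_s\Delta(\lambda_s)^{-2}$. By \eqref{eq:res} and
\eqref{eq:sym},
\[
A=\gamma N_{22}(\lambda_s),\qquad
A^*=\bar\lambda_s^{-2}\Delta(0)^2\bar\gamma\,N_{21}(\lambda_s^*).
\]
Let $X=\Delta(0)\gamma/(2\lambda_s)$. We eliminate $A^*$ and use
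$\bar\lambda_sL=2|\lambda_s|\sinh2\alpha_s$. The result is
\[
A\bigl(1+|X|^2/\sinh^22\alpha_s\bigr)
=\gamma+O\bigl(\varepsilon(|\gamma|+|\gamma|^2)\bigr).
\]
Since $|X|\asymp|\gamma|$, it follows that, whatever the size of $\gamma$,
\[
R_n(t)=\frac{2X}{1+|X|^2/\sinh^22\alpha_s}+O(\varepsilon).
\]
The first term is \eqref{eq:BS} with $z=z_s$ and
$C=\Delta(0)\Delta(\lambda_s)^{-2}C_s$. The last assertion holds because
$T(0)T(\infty)=\varpi_s$.
\end{proof}

\section{The solitonless case}\label{sec:rad}

In this section $|\tw(z_l)-\xi|>d$ for all $l$. By Proposition~\ref{prop:N},
$N-N_0=O(e^{-ct})$ on $\Lambda$ and at $\lambda=0$. We first obtain the local
models from $N_0$ itself.

\begin{lem}\label{lem:model}
For $j=1,2$ there is a matrix function $Q_j(\zeta)$, depending only on $\zeta$
and $\xi$, such that
\[
|Q_j|\lesssim1,\qquad\partial_{\bar\zeta}Q_j=Q_j\omega_j,\qquad\det Q_j=1 .
\]
For $|\zeta|\ge1$ it satisfies $Q_j=I+B_j/\zeta+O(|\zeta|^{-2})$, where
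$B_j=B_j(\xi)=O(1)$.
\end{lem}

\begin{proof}
Fix $\xi$. Since $t$ is a continuous variable, there is a sequence of points
$(n,t)$ with $n/t=\xi$ and $t\to\infty$. Along it, let $Q^t(\zeta)$ be the value
of $D_j^{-1}N_0D_j$ at $k_j=\zeta/\sqrt t$. These functions are uniformly
bounded. Under the rescaling, the $L^1$ norm of a $\db$ derivative is
multiplied by $\sqrt t$. So \eqref{eq:N0} and Lemma~\ref{lem:W} give
\[
\bigl\|\partial_{\bar\zeta}Q^t-Q^t\omega_j\bigr\|_{L^1(|\zeta|<\sqrt t)}
\lesssim t^{-1/2}\log t .
\]
Let $Q_j$ be a weak-$*$ limit in $L^\infty$ of a subsequence. Since
$\omega_j\in L^1$, we get $\partial_{\bar\zeta}Q_j=Q_j\omega_j$. By Weyl's lemma
and Liouville's theorem,
\[
Q_j(\zeta)=Q_\infty+\frac1\pi\int\frac{Q_j(u)\omega_j(u)}{\zeta-u}\,dA(u)
\]
for a constant matrix $Q_\infty$. Put $B_j=\pi^{-1}\int Q_j\omega_j\,dA$. The
identity
\[
\frac1{\zeta-u}=\frac1\zeta+\frac u{\zeta(\zeta-u)}
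\]
and the Gaussian bound on $\omega_j$ give
$Q_j=Q_\infty+B_j/\zeta+O(|\zeta|^{-2})$ for $|\zeta|\ge1$.

If $|\re k_j|\le|\im k_j|$ and $|k_j|<1$, then
$\dist(\lambda,\Lambda)\gtrsim|k_j|$. So \eqref{eq:off} gives
$|Q^t-I|\lesssim1/|\zeta|$ for $|\re\zeta|\le|\im\zeta|$, $|\zeta|<\sqrt t$.
This bound passes to the limit, and hence $Q_\infty=I$. Finally, $\omega_j$ has
trace zero, so $\det Q_j$ is entire. It tends to $1$ at infinity, so it equals
$1$.
\end{proof}

We fix one choice of $Q_j$ for each $\xi$. Uniqueness will not be needed.

\begin{prop}\label{prop:rad}
The solitonless case of Theorem~\ref{thm:main} holds with
\[
K_j=(-1)^{j-1}i\sqrt{4-\xi^2}\,\Delta(0)\,(B_j)_{21}.
\]
\end{prop}

\begin{proof}
Put $P_j(\lambda)=D_jQ_j(\sqrt t\,k_j)D_j^{-1}$. Then $P_j$ and $P_j^{-1}$ are
uniformly bounded, and $\db P_j=P_jW_j$. Taking adjugates gives
$\db P_j^{-1}=-W_jP_j^{-1}$. Hence $F=N_0P_1^{-1}P_2^{-1}$ satisfies
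\[
\db F=\Bigl((N-N_0)WP_1^{-1}+N_0W_*P_1^{-1}+N_0[W_2,P_1^{-1}]\Bigr)P_2^{-1}.
\]
On $H_2$ we have $|k_1|\ge1$, so $P_1^{-1}=I+O(t^{-1/2})$ there. Outside $H_2$,
$W_2$ is exponentially small. The commutator thus has norm $O(t^{-1})$, and
$\|\db F\|\lesssim t^{-1}\log t$. By \eqref{eq:CP},
$F(0)=F(\infty)+O(t^{-1}\log t)$, that is,
\[
N_0(0)=P_1(\infty)^{-1}P_2(\infty)^{-1}P_2(0)P_1(0)+O(t^{-1}\log t).
\]
At $\lambda=0$ and $\lambda=\infty$ we have $|k_j|=1$, and so
\[
P_j=I+t^{-1/2}k_j^{-1}D_jB_jD_j^{-1}+O(t^{-1}).
\]
Also $k_j(0)^{-1}-k_j(\infty)^{-1}=(-1)^j\,2i\sin\eta$, and
$2\sin\eta=\sqrt{4-\xi^2}$. Therefore
\[
N(0)=I+i\sqrt{4-\xi^2}\;t^{-1/2}\sum_{j=1}^2(-1)^jD_jB_jD_j^{-1}+O(t^{-1}\log t).
\]
Take the $(2,1)$ entry and multiply by $-\Delta(0)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Like the theorem in \cite{Y}, Theorem~\ref{thm:main} does not give the
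amplitudes $K_j$ in closed form. Parabolic cylinder functions would be needed
only to evaluate $B_j$.
\end{rem}

\section{Other regions}\label{sec:other}

In this section $R(0)\in\ell^{1,p}$ for all $p$. We take $n>0$, since
\eqref{eq:IDNLS} is preserved by $n\mapsto-n$. We keep $\mathcal F$ and $T$ but
replace $\delta$ by $1$, so that $\Delta=T/T(\infty)$. Put
\[
\Sigma=\BS\bigl(n,t;z_s,\varpi_sT(z_s)^{-2}C_s\bigr)
\quad\text{if }|\tw(z_s)-n/t|\le d,
\]
and put $\Sigma=0$ if there is no such $s$.

\begin{thm}\label{thm:other}
Under Assumptions \textup{(A)}, the following hold as $t\to\infty$.

\textup{(i)} If $n\ge(2+V_0)t$, then $R_n(t)=\Sigma+O(n^{-p})$ for every $p$.

\textup{(ii)} If $n=2t+\sigma t^{1/3}$ with $\sigma$ in a fixed bounded set,
then $R_n(t)=\Sigma+O(t^{-1/3})$.

\textup{(iii)} Suppose in \textup{(ii)} that $|\tw(z_l)-2|>d$ for all $l$. Write
$\Delta(0)\Delta(-i)^{-2}\rho(-i)=r_0e^{i\vartheta}$, where
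$r_0=|\rho(-i)|$. Then
\[
R_n(t)=e^{i\vartheta}i^ne^{-2it}\,t^{-1/3}U(\sigma)+O(t^{-2/3}),
\]
where $U''=\sigma U-2U^3$ and $U\sim r_0\mathrm{Ai}(\sigma)$ as
$\sigma\to+\infty$.
\end{thm}

\begin{proof}
Write $\lambda=-ie^{iu}$ with $u=x+iy$ and $|x|\le\pi$. Then
$E=i^ne^{-2it}e^{i(2t\sin u-nu)}$. We use the second factorization of $V$ on the
whole circle. Thus $G=\chi\bar\rho E^{-1}e_-$ inside the circle and
$G=-\chi\rho Ee_+$ outside, and $N$, $W$ are defined as in \eqref{eq:NW}. On
either side, the exponential factor in $G$ has modulus
\begin{equation}\label{eq:mod}
\exp\bigl(2t\cos x\sinh|y|-n|y|\bigr).
\end{equation}
For the cutoffs chosen below, $G$ is uniformly bounded and supported close to
the circle, which is all that the proofs of Propositions \ref{prop:N} and
\ref{prop:sol} require of $G$. Since $|t\,\tw(z_l)-n|\gtrsim n$ whenever
$|\tw(z_l)-n/t|>d$, they give $R_n=\Sigma+O(\|W\|+e^{-cn})$.

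(i) Let $\chi=\chi(y)$ equal $1$ near $0$ and have small support. Extend $\rho$,
viewed as a function of $x$, by $\sum_{l\le p}\rho^{(l)}(x)(iy)^l/l!$, and extend
$\bar\rho$ in the same way. Then $\db(\chi\rho)$ and $\db(\chi\bar\rho)$ are
$O(|y|^p)$, while \eqref{eq:mod} is at most $e^{-cn|y|}$. Hence
$\|W\|\lesssim n^{-p-1}$.

(ii) Take $\chi$, $\Lambda$ and the extension of $\rho$ as in
Section~\ref{sec:dbar}, now for the M\"obius coordinate $k=2\tan(u/2)$. Then
$\Lambda=\{|\sinh y|\le\epsilon|\sin x|\}$. On this set \eqref{eq:mod} is at most
$\exp((|\sigma|t^{1/3}-ctx^2)|y|)$, which is bounded because $|y|\le|x|$.
Rescaling $u$ by $t^{1/3}$ shows that its integral over $\Lambda$ is
$O(t^{-2/3})$. This bounds the part of $W$ in which $\db$ falls on $\rho$ or
$\bar\rho$. The part containing $\db\chi$ is $O(|k|e^{-ct/|k|})$ for $|k|\ge1$,
which has norm $O(t^{-1})$. For $|k|\le1$ it is $O(|k|^{-1}e^{-ct|k|^3})$. Hence
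$\|W\|\lesssim t^{-1/3}$.

(iii) Let $\Phi(\zeta)=\sigma\zeta+\zeta^3/3$. For $|k|\le1$ we have
\[
nu-2t\sin u=\Phi(t^{1/3}k)+O(t^{1/3}|k|^3+t|k|^5).
\]
In the part of $W$ containing $\db\chi$, drop this error and freeze $\rho$ and
$\Delta$ at $k=0$. The change is
$O((1+t^{1/3}|k|^2+t|k|^4)e^{-ct|k|^3})$, which has norm $O(t^{-2/3})$. By
\eqref{eq:sym}, $|\Delta(-i)|^2=\Delta(0)$. So $W=W_1+W_*$ with
$\|W_*\|\lesssim t^{-2/3}$, where $W_1$ has the form given in
Lemma~\ref{lem:W}, with $t^{1/3}$ in place of $\sqrt t$ and with
\[
D=\diag\Bigl(1,\frac{e^{i\vartheta}i^ne^{-2it}}{\Delta(0)}\Bigr),\quad
\omega=\partial_{\bar\zeta}G_0,\quad
G_0=\begin{cases}r_0\chi e^{i\Phi}e_-,&\im\zeta>0,\\
-r_0\chi e^{-i\Phi}e_+,&\im\zeta<0.\end{cases}
\]
The proof of Lemma~\ref{lem:model}, run along a sequence with $\sigma$ fixed,
gives a model $Q=I+B/\zeta+O(|\zeta|^{-2})$. Put $P=DQ(t^{1/3}k)D^{-1}$. Then
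$\|\db(N_0P^{-1})\|\lesssim t^{-2/3}$. Since $k(0)^{-1}-k(\infty)^{-1}=-i$,
\eqref{eq:CP} gives the stated formula with $U=iB_{21}$.

To identify $U$, let $G_1$ be $G_0$ with $\chi$ replaced by the indicator
function of $\{\sqrt3\,|\im\zeta|\le|\re\zeta|\}$. Then $Y=Q(I+G_1-G_0)$ is
bounded, equals $I+B/\zeta+O(|\zeta|^{-2})$ at infinity, and is holomorphic off
four rays. When these are oriented outwards, the jump matrices are
\[
I\mp r_0e^{i\Phi}e_-\ \text{ on }\arg\zeta=\tfrac\pi6,\tfrac{5\pi}6,\qquad
I\mp r_0e^{-i\Phi}e_+\ \text{ on }\arg\zeta=-\tfrac\pi6,-\tfrac{5\pi}6,
\]
with the upper sign on the first ray of each pair. After swapping the two rows
and the two columns and halving $\zeta$, this is the Riemann--Hilbert problem
for the homogeneous Painlev\'e II equation with Stokes multipliers
$(-r_0,0,r_0)$. For this problem it is known that
$B_{21}''=\sigma B_{21}+2B_{21}^3$ and $B_{21}\sim-ir_0\mathrm{Ai}(\sigma)$ as
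$\sigma\to+\infty$; see \cite[\S2, (14) and Theorem~2.2]{IK}. This proves (iii).
\end{proof}

\begin{rem}
The formula in \cite[\S8]{Y} that corresponds to (iii) uses a purely imaginary
Painlev\'e function and expresses the constant phase by a shift of $t$. Our
$e^{i\vartheta}$ contains the unimodular factor $T(0)T(\infty)$, which is not
displayed there. It equals $1$ when $\mathcal F$ is empty.
\end{rem}

\end{document}
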